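\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\B}{\mathbb{B}}
\newcommand{\tD}{\widetilde{\Delta}}

\begin{document}
\title[Dual bounded sequences in the ball]{An elementary proof of Amar's
theorem on dual bounded sequences in the Hardy spaces of the ball.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
E.~Amar showed that dual boundedness in $H^p(\B)$ implies $H^s(\B)$
interpolation, by a bounded linear operator, whenever $1\le s<p\le\infty$.
We give a short proof which uses only Green's formula, the triangle
inequality and H\"older's inequality, together with textbook facts about
the ball. No theorem on Carleson measures is needed.
\end{abstract}
\maketitle

\section{Introduction.}

Throughout, $\B$ is the open unit ball in $\mathbb{C}^n$, $\sigma$ is the
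rotation invariant probability measure on $\partial\B$, and $H^p(\B)$ is the
usual Hardy space, with the norm of $L^p(\sigma)$. The exponent conjugate to
$p$ is written $p'$. For $a\in\B$ put
\[
k_a(z):=(1-\overline a\cdot z)^{-n},\qquad m_a:=(1-|a|^2)^n .
\]
Then $f(a)=\langle f,k_a\rangle$ for $f\in H^1(\B)$, and
$\|k_a\|_2^2=1/m_a$. By \cite[1.4.10]{Rudin} we have, uniformly in $a$,
\begin{equation}\label{norms}
\|k_a\|_{p'}\simeq m_a^{-1/p}\quad(1\le p<\infty),
\qquad\text{while}\quad\|k_a\|_1\ge1 .
\end{equation}

\begin{Definition}
A sequence $S\subset\B$ is dual bounded in $H^p(\B)$ if there is a bounded
family $\{\rho_a\}_{a\in S}$ in $H^p(\B)$ with
$\rho_a(b)=\delta_{ab}\|k_a\|_{p'}$ for all $a,b\in S$.
\end{Definition}

By \eqref{norms}, the functions $f_a:=\rho_a/\|k_a\|_{p'}$ then satisfy, for
some constant $A$,
\begin{equation}\label{dual}
f_a(b)=\delta_{ab},\qquad \|f_a\|_p\le A\,m_a^{1/p}\qquad(a,b\in S).
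\end{equation}
We use nothing else about $S$, also when $p=\infty$.

\begin{Definition}
Let $1\le s<\infty$. A sequence $S\subset\B$ is $H^s(\B)$ interpolating with
the linear extension property (LEP) if some bounded linear map
$E:\ell^s(S)\to H^s(\B)$ satisfies $(E\nu)(a)=\nu_a\|k_a\|_{s'}$ for all
$\nu\in\ell^s(S)$ and $a\in S$.
\end{Definition}

In the disc, dual boundedness is equivalent to interpolation, by the theorems
of Carleson \cite{Carleson} and of Shapiro and Shields \cite{SS}. In the ball,
Amar obtained the following result, first for $p\le2$ and $p=\infty$
\cite{Amar08}, then in general \cite{Amar09}.

\begin{Theorem}[Amar]\label{main}
Let $1\le s<p\le\infty$. Every sequence which is dual bounded in $H^p(\B)$ is
$H^s(\B)$ interpolating with the LEP.
\end{Theorem}

The proof in \cite{Amar09} rests on Thomas' theorem that $H^1$ interpolating
sequences generate Carleson measures \cite{Thomas}, on H\"ormander's
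description of these measures \cite{Hormander}, and on the balayage theorem of
Amar and Bonami \cite{AB}, whose size and smoothness hypotheses must be
checked for a family of kernels. The later version for the bidisc
\cite{Amar19} goes through interpolation between $L^1$ and BMO.

We use none of these results, and no maximal function, covering lemma or
interpolation of operators. The main simplification is Lemma~\ref{sum}, where
the balayage theory is replaced by putting the terms of a finite sum in order.
That lemma asks only for a bound at the points of $S$, and we obtain this
bound directly from Green's formula in Section~2.

Several ideas are borrowed. The shape of the extension operator and its
splitting by H\"older's inequality come from \cite{Amar09}.
Lemma~\ref{carleson} is a form of Thomas' theorem. Its proof follows the
classical principle of playing Lelong's lower bound for the mass of a zero set
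against Jensen's formula, and we claim no novelty for that principle. The
invariant Green formula was applied to Carleson measures in \cite{PTW}.
Inequality \eqref{point} is an instance of the ``integration by parts''
inequality of potential theory, see \cite[Lemma 2.5 and Remark 2.6]{GV}, and
the absorption which follows it is in the spirit of the Vinogradov--Senichkin
test \cite{Nikolski}. Our contribution is to combine these into a direct proof
of Theorem~\ref{main}.

\section{Carleson sequences.}

Let $\varphi_a$ be the involutive automorphism of $\B$ exchanging $0$ and $a$.
The quantity $|\varphi_a(b)|$ is a distance on $\B$, invariant under
automorphisms \cite[Chapter 1]{Zhu}. By \cite[2.2.2 and 3.3.8]{Rudin},
\begin{equation}\label{mobius}
m_{\varphi_a(z)}=m_am_z|k_a(z)|^2,\qquad
\int f\circ\varphi_a\,d\sigma=\int f\,m_a|k_a|^2\,d\sigma .
\end{equation}

\begin{Definition}
We call $S$ a Carleson sequence if
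\[
K:=\sup_{a\in S}\ \sum_{b\in S}m_am_b|k_a(b)|^2<\infty .
\]
\end{Definition}

This is the usual embedding condition for $\sum_b m_b\delta_b$, tested only on
the kernels $k_a$ with $a\in S$.

The Laplacian $\tD u(z):=\Delta(u\circ\varphi_z)(0)$ and the measure
$d\tau:=(1-|z|^2)^{-n-1}dv$, where $v$ is normalized volume, are invariant
under automorphisms \cite[4.1.2 and 2.2.6]{Rudin}. Write
$M(u,t):=\int u(t\zeta)\,d\sigma(\zeta)$. For smooth $u$, Green's formula reads
\begin{equation}\label{green}
\frac{d}{dt}M(u,t)=\omega(t)\int_{t\B}\tD u\,d\tau,\qquad
\omega(t):=\frac{(1-t^2)^{n-1}}{2n\,t^{2n-1}} .
\end{equation}
To check it, average over the unitary group to make $u=u(t)$ radial. Then
\cite[4.1.3]{Rudin} gives $\tD u=t^{1-2n}(1-t^2)^{n+1}(u'/(2n\omega))'$, and
one integrates in polar coordinates.

\begin{Lemma}\label{zeros}
Let $0<\delta<1/2$ and let $Z\subset\B$ satisfy $|\varphi_b(c)|\ge2\delta$ for
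all distinct $b,c\in Z$. If $g\in H^1(\B)$ vanishes on $Z$ and $g(0)=1$, then
\[
\sum_{b\in Z}m_b\le C(n,\delta)\log\|g\|_1 .
\]
\end{Lemma}

\begin{proof}
We may assume that $Z$ is finite. For $\varepsilon>0$ the function
$u:=\frac12\log(|g|^2+\varepsilon^2)$ is smooth and plurisubharmonic, so
$d\mu:=\tD u\,d\tau$ is a positive measure. We have $u(0)\ge0$, and
$M(u,t)\le\log(\|g\|_1+\varepsilon)$ by concavity of the logarithm. Also
$\int_{|z|}^1\omega\ge m_z/(4n^2)$, since
$\omega(t)\ge t(1-t^2)^{n-1}/(2n)$. Integrating \eqref{green} over $(0,1)$
therefore gives
\begin{equation}\label{global}
\int_\B m_z\,d\mu(z)\le4n^2\log(\|g\|_1+\varepsilon).
\end{equation}
The balls $B_b:=\varphi_b(\delta\B)$, $b\in Z$, are disjoint, and
$m_z\ge3^{-n}m_b$ on $B_b$ by \eqref{mobius}. Formula \eqref{green} applied to
$u\circ\varphi_b$ gives, by invariance,
\[
D_b:=M(u\circ\varphi_b,\delta)-M(u\circ\varphi_b,\delta/2)
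\le\mu(B_b)\int_{\delta/2}^{\delta}\omega .
\]
With \eqref{global}, this yields
$\sum_b m_bD_b\le C(n,\delta)\log(\|g\|_1+\varepsilon)$.

As $\varepsilon\to0$, $D_b$ tends by monotone convergence to the same
difference of means for $\log|g\circ\varphi_b|$. These means are finite
because $g\not\equiv0$. Since $g(b)=0$, the function
$\lambda\mapsto g(\varphi_b(\lambda\zeta))/\lambda$ is holomorphic in the unit
disc for every $\zeta\in\partial\B$. Hence
$M(\log|g\circ\varphi_b|,t)-\log t$ is nondecreasing in $t$, and the limit of
$D_b$ is at least $\log2$.
\end{proof}

\begin{Lemma}\label{carleson}
A sequence $S$ satisfying \eqref{dual} for some $p\ge1$ is a Carleson
sequence.
\end{Lemma}

\begin{proof}
Fix $a\in S$ and put $g:=f_a\circ\varphi_a\in H^1(\B)$. Then $g(0)=1$ and $g$
vanishes on $Z:=\varphi_a(S\setminus\{a\})$. The probability density
$m_a|k_a|^2$ is at most $4^n/m_a$, so \eqref{mobius} and H\"older's inequality
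give
\[
\|g\|_1\le(4^n/m_a)^{1/p}\|f_a\|_p\le4^nA .
\]
For $w\in Z$ it follows that
\[
1=g(0)-g(w)=\langle g,1-k_w\rangle\le4^nA\big((1-|w|)^{-n}-1\big).
\]
Thus $|\varphi_a(b)|\ge2\delta$ for all distinct $a,b\in S$, with $\delta>0$
depending only on $n$ and $A$. By invariance, $Z$ is separated in the same
way. Lemma~\ref{zeros} now gives
\[
\sum_{b\in S}m_am_b|k_a(b)|^2=1+\sum_{w\in Z}m_w
\le1+C(n,\delta)\log(4^nA).\qedhere
\]
\end{proof}

\section{The main result.}

Recall that $d(z,w):=|1-\overline z\cdot w|^{1/2}$ satisfies the triangle
inequality on the closed ball \cite[5.1.2]{Rudin}. Note that
$|k_a(z)|^2=d(a,z)^{-4n}$.

\begin{Lemma}\label{sum}
Let $S$ be a Carleson sequence, $T\subset S$ a finite set, $y_a>0$ for
$a\in T$, and $1\le r<\infty$. Then $F:=\sum_{a\in T}y_am_a^2|k_a|^2$
satisfies
\[
\|F\|_{r}\le r\,16^{n(r-1)}(1+K)\Big(\sum_{a\in T}m_ay_a^r\Big)^{1/r}.
\]
\end{Lemma}

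\begin{proof}
Fix $z\in\overline\B$ and list $T$ as $a_1,a_2,\dots$, starting with the point
farthest from $z$, so that $d(a_j,z)$ is nonincreasing. For $i\le j$ we have
$d(a_i,a_j)\le2d(a_i,z)$, that is,
$|k_{a_i}(z)|^2\le16^n|k_{a_i}(a_j)|^2$. So the $j$-th partial sum $F_j$ of
$F(z)$ is at most $16^nF(a_j)$. Summing the inequalities
$F_j^r-F_{j-1}^r\le r(F_j-F_{j-1})F_j^{r-1}$, with $F_0=0$, we get
\begin{equation}\label{point}
F(z)^r\le c\sum_{a\in T}y_am_a^2|k_a(z)|^2F(a)^{r-1},
\qquad c:=r\,16^{n(r-1)} .
\end{equation}
To absorb the values $F(a)$, we integrate \eqref{point} against
\[
\eta:=\sigma+\sum_{b\in T}m_b\delta_b .
\]
By the definition of $K$, $\int m_a|k_a|^2\,d\eta\le1+K$ for $a\in T$. Hence
the finite number $I:=\int F^r\,d\eta$ satisfies, by H\"older's inequality,
\[
I\le c(1+K)\sum_{a\in T}m_ay_aF(a)^{r-1}
\le c(1+K)\Big(\sum_{a\in T}m_ay_a^r\Big)^{1/r}I^{1-1/r}.
\]
Divide by $I^{1-1/r}$ and use $\|F\|_r^r\le I$.
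\end{proof}

\subsection{Proof of the theorem.}
Take the functions $f_a$ of \eqref{dual}. Define $q<\infty$ by $1/s=1/p+1/q$,
and put $r:=q/p'$. Since $s\ge1$, we have $r\ge1$. The function
\[
w_a(z):=\Big(\frac{1-|a|^2}{1-\overline a\cdot z}\Big)^{2n/p'}
\]
is holomorphic near $\overline\B$, with $w_a(a)=1$ and
$|w_a|^{p'}=m_a^2|k_a|^2$. For $\nu\in\ell^s(S)$ with finite support $T$, set
\[
x_a:=\nu_a\|k_a\|_{s'},\qquad E\nu:=\sum_{a\in T}x_af_aw_a .
\]
Then $E\nu\in H^s(\B)$ is linear in $\nu$, and $(E\nu)(a)=x_a$ for every
$a\in S$. By \eqref{norms}, $X:=\sum_a m_a|x_a|^s\lesssim\|\nu\|_s^s$.

Write $|x_a|=|x_a|^{s/p}|x_a|^{s/q}$. H\"older's inequality for sums gives
$|E\nu|\le GF^{1/p'}$, where
\[
G:=\Big(\sum_{a\in T}|x_a|^s|f_a|^p\Big)^{1/p},\qquad
F:=\sum_{a\in T}|x_a|^{s/r}m_a^2|k_a|^2 ,
\]
with $G:=\max_{a\in T}|f_a|$ if $p=\infty$. We have $\|G\|_p\le AX^{1/p}$ by
\eqref{dual}, and $\|F\|_r\lesssim X^{1/r}$ by Lemmas~\ref{carleson}
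and~\ref{sum}. Therefore
\[
\|E\nu\|_s\le\|G\|_p\,\|F\|_r^{1/p'}\lesssim X^{1/p+1/q}=X^{1/s}
\lesssim\|\nu\|_s ,
\]
with constants depending only on $n,p,s$ and $A$. Finitely supported sequences
are dense in $\ell^s(S)$, so $E$ extends to a bounded linear map from
$\ell^s(S)$ to $H^s(\B)$. Point evaluations are continuous on $H^s(\B)$, so
the extension still satisfies $(E\nu)(a)=\nu_a\|k_a\|_{s'}$ for all $a\in S$.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{Amar08} E. Amar, \emph{On linear extension for interpolating
sequences}, Studia Math. 186 (2008), no.~3; arXiv:math/0610314.

\bibitem{Amar09} E. Amar, \emph{A Carleson type condition for interpolating
sequences in the Hardy spaces of the ball of $\mathbb{C}^n$}, Publ. Mat. 53
(2009), 481--488; arXiv:math/0702760.

\bibitem{Amar19} E. Amar, \emph{Carleson measures and $H^p$ interpolating
sequences in the polydisc}, arXiv:1911.07038.

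\bibitem{AB} E. Amar and A. Bonami, \emph{Mesures de Carleson d'ordre $\alpha$
et solutions au bord de l'\'equation $\overline\partial$}, Bull. Soc. Math.
France 107 (1979), 23--48.

\bibitem{Carleson} L. Carleson, \emph{An interpolation problem for bounded
analytic functions}, Amer. J. Math. 80 (1958), 921--930.

\bibitem{GV} A. Grigor'yan and I. Verbitsky, \emph{Pointwise estimates of
solutions to nonlinear equations for nonlocal operators}, arXiv:1707.09596.

\bibitem{Hormander} L. H\"ormander, \emph{$L^p$ estimates for
(pluri-)subharmonic functions}, Math. Scand. 20 (1967), 65--78.

\bibitem{Nikolski} N. K. Nikolski, \emph{Treatise on the shift operator},
Springer, 1986.

\bibitem{PTW} S. Petermichl, S. Treil and B. D. Wick, \emph{Carleson
potentials and the reproducing kernel thesis for embedding theorems}, Illinois
J. Math. 51 (2007), 1249--1263.

\bibitem{Rudin} W. Rudin, \emph{Function theory in the unit ball of
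$\mathbb{C}^n$}, Springer, 1980.

\bibitem{SS} H. S. Shapiro and A. L. Shields, \emph{On some interpolation
problems for analytic functions}, Amer. J. Math. 83 (1961), 513--532.

\bibitem{Thomas} P. J. Thomas, \emph{Hardy space interpolation in the unit
ball}, Indag. Math. 49 (1987), 325--351.

\bibitem{Zhu} K. Zhu, \emph{Spaces of holomorphic functions in the unit ball},
Springer, 2005.

\end{thebibliography}
\end{document}
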